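\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Nodal deformations of surfaces with a double curve]{On nodal deformations of surfaces with a double curve in $\PP^3$}
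\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many nodes a surface can have if it degenerates to a surface $S\subset\PP^3$ of degree $n$ with ordinary singularities along an irreducible curve. For a double line the maximum is $3n-4$ if $n$ is even and $3n-5$ if $n$ is odd, which settles a question of Ciliberto and Galati. For an arbitrary irreducible double curve, triple points allowed, we find the maximum when $n$ is large and $S$ is general. If the curve is smooth and unobstructed, we find it for every $S$ of large degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $V_{n,\delta}\subset|\cO_{\PP^3}(n)|$ for the \emph{Severi variety} of complex surfaces of degree $n$ whose singularities are exactly $\delta$ nodes. One of its irreducible components is \emph{regular} if the nodes of the general member impose independent conditions on forms of degree $n$. Such a component has codimension $\delta$, and the nodes can be smoothed one at a time. For a singular surface $S$ of degree $n$, let $\delta_S$ be the largest $\delta$ such that $[S]\in\overline{V_{n,\delta}}$. Our subject is the following question, raised by Ciliberto and Galati in \cite[Problem 1.1]{CG}.

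\begin{problem}\label{prob}
Given $S$, find $\delta_S$ and, more generally, all $\delta$ for which $S$ is a limit of $\delta$--nodal surfaces.
\end{problem}

For an irreducible plane curve the analogous number is the difference between the arithmetic and the geometric genus; see the introduction of \cite{CG} for the history. Surfaces with an ordinary multiple point are studied in \cite{CG} and by Kloosterman in \cite{Kl}. The upper bound in \cite{Kl} comes from the semicontinuity of the spectrum and applies to isolated singularities.

For non--isolated singularities, the closest earlier result is \cite[Thm.~5.7]{CG}. It says that a general surface of degree $n\geq3$ with a double line lies in the closure of a regular component of $V_{n,3n-4-\epsilon}$, where $\epsilon\in\{0,1\}$ is the parity of $n$. For even $n$ a dimension count excludes regular components with more nodes. For odd $n$ it is asked in \cite[Rem.~5.9]{CG} whether $3n-4$ nodes can be reached. That dimension count says nothing about non--regular components or special surfaces, so it does not bound $\delta_S$.

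Here we let $S$ have ordinary singularities (normal crossings, pinch points and triple points) along any irreducible curve $\Gamma$, and no other singularity. Let $d$, $g$ and $\tau$ be the degree, the geometric genus and the number of triple points of $\Gamma$. Let $P$ be the divisor of pinch points, and set $\nu=\deg P$ and $k=nd+\nu$. We solve Problem \ref{prob} in three cases.

\smallskip
(a) \emph{Rational double curves.} If $\Gamma$ is smooth and rational and $H^1(\cI_\Gamma^2(n))=0$, Theorem \ref{thm:rat} gives, for every $S$,
$$
\delta_S=\lfloor k/2\rfloor+\min\{\nu,\lfloor k/2\rfloor\}.
$$
In particular $\delta_S=3n-4-\epsilon$ for \emph{every} surface with ordinary singularities along a line (Corollary \ref{cor:line}). So the question in \cite[Rem.~5.9]{CG} has a negative answer in all odd degrees.

\smallskip
(b) \emph{Arbitrary irreducible double curves.} This is our main result, Theorem \ref{thm:main}. Let $\Gamma$ move in any component $\cH$ of the family of curves with invariants $d,g,\tau$, and let $n$ be large compared with $d$. The surfaces of degree $n$ singular along a curve of $\cH$ form a family of some codimension $c$. Its general member has
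$$
\delta_S=c-1=(3n-4)d-5g-11\tau+4-\dim\cH,
$$
with one exception: if $\Gamma$ is smooth and rational and $nd$ is odd, then $\delta_S=c-2$. No assumption is made on the normal bundle of $\Gamma$ or on the Hilbert scheme.

\smallskip
(c) \emph{Special surfaces.} If $\Gamma$ is smooth and unobstructed and $n$ is large, Theorem \ref{thm:every} computes $\delta_S$ for every $S$. When $H^1(N_{\Gamma|\PP^3})=0$ the answer is
$$
\delta_S=\max\Big\{\sum_z\lfloor r_z/2\rfloor+\#\{z\in P: r_z\geq2\}\ :\ \sum_z r_z\,z\in|\cO_\Gamma(n)(P)|\Big\}.
$$
The right hand side is an upper bound for all smooth $\Gamma$ and all $n$.

\smallskip
In each case the maximum is attained on a regular component, so $[S]\in\overline{V_{n,\delta}}$ exactly when $\delta\leq\delta_S$. Some lower bound on $n$ is necessary in (b), see Remark \ref{rem:ci}. We do not treat reducible double curves.

The proofs go as follows. The deformations in \cite{CG} are built by blowing up the double line in the central fibre of $\PP^3\times\mathbb D$ and placing a nodal conic bundle in the exceptional divisor. In Section \ref{sec:disc} we reverse this construction. Every deformation of $S$ to surfaces with isolated singularities, viewed at the right scale, has a conic bundle over $\Gamma$ as its limit, and the discriminant of this bundle bounds the number of nodes. Conic bundles over double curves are familiar from semistable reduction (see, e.g., \cite{CCFM}), and the rescaling is in the spirit of the analysis of tacnodes in \cite{CH}. In Section \ref{sec:def} we prove that a limit conic bundle with nearly the maximal number of nodes is unobstructed. The reason is that it has many fibres of rank one, and the $2\times2$ minors of its equation vanish there. Section \ref{sec:appl} contains the theorems.

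\section{The discriminant of a deformation}\label{sec:disc}

In this section we attach a divisor on the double curve to a deformation of $S$, and we use it to bound the number of singular points of the nearby surfaces.

\subsection{The set--up}\label{ssec:setup}
Throughout, $S=\{F=0\}\subset\PP^3$ has degree $n$ and has \emph{ordinary singularities along an irreducible curve} $\Gamma$. This means that $\Gamma$ is the singular locus of $S$ and that near each point of $\Gamma$, in suitable analytic coordinates $(x,y,t)$ or $(x_1,x_2,x_3)$ and a local trivialization of $\cO(n)$, the form $F$ is
\begin{equation}\label{eq:ord}
xy,\qquad x^2+ty^2,\qquad\text{or}\qquad x_1x_2x_3 .
\end{equation}
We speak of a \emph{normal crossing point}, a \emph{pinch point} and a \emph{triple point} respectively.

Let $\pi:C\to\Gamma$ be the normalization and let $T\subset C$ consist of the $3\tau$ points over the triple points. The normal bundle $N$ of the immersion $C\to\PP^3$ is globally generated, of degree $4d+2g-2$. The quadratic part of $F$ along $\Gamma$ is a section $q$ of $\Sym^2N^*(n)$, and by \eqref{eq:ord} the divisor of $\det q$ is $P+2T$. Set $\cL=\cO_C(n)(P)$. Then
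\begin{equation}\label{eq:k}
\nu=2nd-8d-4g+4-6\tau,\qquad k=\deg\cL=nd+\nu .
\end{equation}
For a divisor $D=\sum r_z\,z\in|\cL|$ we define
$$
\delta(D)=\sum_{z\notin T}\lfloor r_z/2\rfloor+\#\{z\in P:r_z\geq2\},\qquad m(D)=\sum_{z\in T}(r_z+1).
$$
We put $\delta^+(D)=\delta(D)+1$ if $r_z\geq2$ for some $z\in T$, and $\delta^+(D)=\delta(D)$ otherwise. If $\Gamma$ is smooth, then $m(D)=0$ and $\delta^+(D)=\delta(D)$.

A \emph{deformation} of $S$ is a holomorphic family $F_s$ of forms of degree $n$, parametrized by a disc $\mathbb D$, with $F_0=F$. Statements about $S_s=\{F_s=0\}$ refer to small $s\neq0$. By the curve selection lemma, $[S]$ is in the closure of a constructible set if and only if there is a deformation with $[S_s]$ in that set. The \emph{singular scheme} of a surface is defined by a local equation and its partial derivatives. For versal deformations of isolated singularities we refer to \cite{GLS}.

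\subsection{Local normal forms}
We say that a deformation is \emph{normalized to order} $e\geq1$ if, near each point of $\Gamma\times\{0\}$, the coordinates in \eqref{eq:ord} extend to $\PP^3\times\mathbb D$ in such a way that $F_s$ is
\begin{equation}\label{eq:nf}
xy+s^eh,\qquad x^2+ty^2+2\gamma(s)y+s^eh,\qquad\text{or}\qquad x_1x_2x_3+s^eh .
\end{equation}
Here $h$ is holomorphic in all four variables and $s^e$ divides $\gamma^2$. Every deformation is normalized to order $1$. Let $h_0$ be the restriction of $h$ to $\Gamma\times\{0\}$. Put $\Delta_e=h_0$ in the first and third case, and $\Delta_e=h_0-(\gamma^2/s^e)(0)/t$ in the second.

Let $z$ be a normal crossing point, and fix a plane through $z$ transversal to $\Gamma$ at $z$. On this plane $F$ has a non--degenerate critical point at $z$. So a form $F'$ close to $F$ has a unique critical point near $z$ on the plane. The critical value $v_z(F')$ is holomorphic in $F'$, and $v_z(F)=0$.

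\begin{lemma}\label{lem:nf}
Suppose the deformation is normalized to order $e$. Then the functions $\Delta_e$ glue to a section of $\cL$, and
\begin{equation}\label{eq:crit}
v_z(F_s)=s^e\Delta_e(z)+O(s^{e+1}).
\end{equation}
If $\Delta_e=0$, the deformation is normalized to order $e+1$.
\end{lemma}

\begin{proof}
Let $z$ be a normal crossing point in any of the charts \eqref{eq:nf}. In the second case replace $y$ by the coordinate $y+\gamma/t$. Near $z$ we then have $F_s=F^*+s^eh^*$. Here $F^*$ is a non--degenerate quadratic form in two of the coordinates, with coefficients depending on the third, and $h^*$ restricts to $\Delta_e$. At the critical point on the plane these two coordinates are $O(s^e)$, whence \eqref{eq:crit}. The same computation shows that multiplying $F_s$ by a unit multiplies the coefficient of $s^e$ by the value of the unit at $z$. So the $\Delta_e$ glue to a meromorphic section of $\cO_C(n)$ with at most simple poles, located on $P$.

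Suppose $\Delta_e=0$. Then $s^{e+1}$ divides $\gamma^2$ and $h|_{s=0}\in\cI_\Gamma$. The Jacobian ideal of $F$ is $\cI_\Gamma$, except at pinch points, where it is $(x,ty,y^2)$. Hence $h|_{s=0}=\sum g_i\partial_iF+2\lambda y$, where the constant $\lambda$ occurs only at pinch points. Add $s^eg_i$ to the $i$--th coordinate and add $\lambda s^e$ to $\gamma$. Since $\gamma(0)=0$, this gives \eqref{eq:nf} with $e+1$ in place of $e$.
\end{proof}

\begin{definition}
The \emph{order} $b$ of the deformation is the least $e$ with $\Delta_e\neq0$, or $\infty$ if there is none. If $b<\infty$, we call $\Delta=\Delta_b$ the \emph{discriminant}, and its zero divisor $D\in|\cL|$ the \emph{divisor} of the deformation.
\end{definition}

By \eqref{eq:crit} these notions do not depend on the coordinates. Note that $\Delta$ comes from a section of $\cO_\Gamma(n)(P)$, because $h_0$ is a function on $\Gamma$.

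Suppose the deformation is normalized to order $2a$. Then $F_s$ is given by \eqref{eq:ord} modulo $s^a$. Consider the ideals
$$
(x,y,s^a)\qquad\text{and}\qquad(x_1x_2,\,x_1x_3,\,x_2x_3,\,s^a).
$$
At normal crossing points they are generated by $s^a$, by $F_s$ and by the derivatives of $F_s$ along $\PP^3$. They have no embedded points. So they glue and define a subscheme $Z_a\subset\PP^3\times\mathbb D$, which is a locally trivial deformation of $\Gamma$ over $\CC[s]/(s^a)$.

\begin{lemma}\label{lem:inf}
If $b=\infty$, the surface $F_s=0$ over $\CC((s))$ is singular along a curve which specializes to $\Gamma$ and has the same degree, genus and singularities. In particular the singularities of $S_s$ are not isolated.
\end{lemma}

\begin{proof}
The schemes $Z_a$, for $a\geq1$, define a $\CC[[s]]$--point of the Hilbert scheme. The corresponding family of curves is formally locally trivial. The form $F_s$ and its derivatives vanish on it, because they vanish on each $Z_a$. Its generic fibre is the required curve.
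\end{proof}

\subsection{The limit conic bundle}\label{ssec:conic}
Let $b<\infty$. Replacing $s$ by $s^2$ if necessary, which does not change $\Delta$, we always assume that $b=2a$ is even.

A local branch of $Z_a$ has ideal $\mathfrak a=(x,y,s^a)$. The quotient $\mathfrak a/(\mathfrak a^2+s\mathfrak a)$ is free over $\cO_C$ on the classes $X,Y,W$ of $x,y,s^a$. These modules glue to the dual $\cE^*$ of a vector bundle $\cE$ on $C$, and there is an exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow N\longrightarrow\cE\stackrel{W}{\longrightarrow}\cO_C\longrightarrow0 .
\end{equation}
A function $G\in\mathfrak a^2$ has an \emph{initial form} $\ini(G)$ in $\mathfrak a^2/(\mathfrak a^3+s\mathfrak a^2)=\Sym^2\cE^*$. In the \emph{rescaled coordinates} given by $x=s^aX$, $y=s^aY$, the function $G/s^{2a}$ is holomorphic, and for $s=0$ it equals $\ini(G)|_{W=1}$.

In particular we have a section $Q=\ini(F_s)$ of $\Sym^2\cE^*(n)$, which restricts to $q$ on $N$. In the three charts, taking the branch along the $x_1$--axis in the last one, $Q$ is
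\begin{equation}\label{eq:Q}
XY+h_0W^2,\qquad X^2+tY^2+2\gamma_0YW+h_0W^2,\qquad x_1X_2X_3+h_0W^2,
\end{equation}
where $\gamma_0=(\gamma/s^a)(0)$. Thus $\Delta=\det Q/\det q$.

Let $S_\Theta$ be the surface $\{Q=0,\ W=1\}$ over $C\setminus T$, and let $\Sigma$ be its singular scheme. Take $z\in C\setminus T$ and let $r=r_z$ be its multiplicity in $D$. At a pinch point $r$ is the order of $th_0-\gamma_0^2$. From \eqref{eq:Q} we read off the singularities of $S_\Theta$ over $z$:
\begin{itemize}
\item if $r\leq1$, there are none;
\item if $r\geq2$ and $z\notin P$, there is one, of type $XY+t^r=0$;
\item if $r=2$ and $z\in P$, there are two nodes;
\item if $r\geq3$ and $z\in P$, there is one, of type $X^2+tY^2+t^{r-1}=0$.
\end{itemize}
In all cases $\cO_\Sigma$ is generated by $1$ and $Y$ as an $\cO_C$--module.

\begin{lemma}\label{lem:ade}
A small deformation of the singularities of $S_\Theta$ has at most $\delta(D)$ singular points on each fibre. The versal deformation has fibres with $\delta(D)$ nodes arbitrarily close to the central one.
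\end{lemma}

\begin{proof}
A versal deformation of $XY+t^r$ is $XY+p(t)$, with $p$ monic of degree $r$. Singular points correspond to multiple roots of $p$, and nodes to double roots. So the maximum is $\lfloor r/2\rfloor$.

A versal deformation of $X^2+tY^2+t^{r-1}$ is $X^2+tY^2+2\lambda Y+p(t)$, with $p$ monic of degree $r-1$. Singular points lie over the multiple roots of $tp-\lambda^2$. There is one over each non--zero multiple root, and there are at most two over $t=0$. This gives at most $\lfloor r/2\rfloor+1$ points. We get this many nodes when $\lambda=0$ and $tp$ has $\lfloor r/2\rfloor$ double roots, one of which is $0$.
\end{proof}

\subsection{The singular points of the nearby surfaces}
The singular points of $S_s$ tend to $\Gamma$. Let $\Sigma''_s$ be the part of the singular scheme of $S_s$ lying in fixed small neighbourhoods of the triple points, and let $\Sigma'_s$ be the rest.

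\begin{proposition}\label{prop:count}
Consider a deformation of finite order with divisor $D$.
\begin{itemize}
\item[(i)] In the rescaled coordinates, the $\Sigma'_s$ are the fibres of a space finite over $\mathbb D$ with central fibre $\Sigma$. They have at most $\delta(D)$ points.
\item[(ii)] The scheme $\Sigma''_s$ has length at most $m(D)$, and has at most $m(D)/2$ points.
\end{itemize}
\end{proposition}

\begin{proof}
(i) In the first chart of \eqref{eq:nf}, a singular point has $x,y=O(s^{2a})$. In the second, the derivatives in $x$ and $t$ give $x,y^2=O(s^{2a})$. So $X$ and $Y$ stay bounded on $\Sigma'_s$. As $F_s/s^{2a}=0$ is a deformation of $S_\Theta$, the points of $\Sigma'_s$ tend to the finite scheme $\Sigma$, and Lemma \ref{lem:ade} applies.

(ii) Work near one triple point, and let $r$ be the sum of the three multiplicities of $D$ over it. Consider the polar curve
$$
\Pi_s:\quad\partial_1F_s=\partial_2F_s=\partial_3F_s .
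$$
The curve $\Pi_0$ is the reduced union of the three axes and the line $x_1=x_2=x_3$. Put $w=x_1+x_2+x_3$. The total space of the family $\Pi_s$ is a complete intersection, so $(w,s)$ maps it to $(\CC^2,0)$ by a finite flat map of degree $4$.

For fixed $w\neq0$, the four points of $\Pi_s$ over $w$ are at distance $O(s^b)$ from those of $\Pi_0$. Near the first axis the value of $F_s$ is therefore $s^bh_0(w,0,0)+O(s^{b+1})$, and similarly near the other two. Hence the norm of $F_s$ under our finite map is $s^{3b}R(w,s)$, with $R$ holomorphic and
$$
R(w,0)=h_0(w,0,0)\,h_0(0,w,0)\,h_0(0,0,w)\,(w/3)^3 .
$$
This vanishes to order $r+3$ at $w=0$. So $\Pi_s\cap S_s$ has length $r+3$. This scheme contains the singular scheme of $S_s$, and it has length at least $2$ at each singular point. Now sum over the triple points.
\end{proof}

\begin{corollary}\label{cor:upper}
If $\Gamma$ is smooth, then
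$$
\delta_S\leq\max\{\delta(D):D\in|\cL|\}\leq\lfloor k/2\rfloor+\min\{\nu,\lfloor k/2\rfloor\}.
$$
\end{corollary}

\begin{proof}
A deformation with $S_s$ nodal has finite order by Lemma \ref{lem:inf}, so Proposition \ref{prop:count} applies. The second inequality holds because $\deg D=k$.
\end{proof}

\section{Deformations of the limit conic bundle}\label{sec:def}

In this section we go back from the conic bundle to surfaces in $\PP^3$. We consider a deformation of finite order $2a$ and keep the notation of Section \ref{ssec:conic}.

\subsection{Lifting quadratic forms}
Let $\cI^{(e)}$ be the ideal of functions vanishing to order at least $e$ along $\Gamma$. It equals $\cI_\Gamma^e$ if $\Gamma$ is smooth. Let $\mathcal J$ be the sheaf of functions on $\PP^3\times\mathbb D$ which lie in $\mathfrak a^2$ for every branch of $Z_a$. Denote by $\cM$ and $\mathcal K$ the image and the kernel of $\ini:\mathcal J\to\pi_*\Sym^2\cE^*$.

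In the charts \eqref{eq:nf} all these ideals are monomial, and
\begin{equation}\label{eq:JK}
\begin{split}
\mathcal J&=\cI^{(2)}+s^a\cI^{(1)}+(s^{2a}),\\
\mathcal K&=\cI^{(3)}+s\,\cI^{(2)}+s^{a+1}\cI^{(1)}+(s^{2a+1}).
\end{split}
\end{equation}
At a triple point, $x_1^3\,(x_2,x_3,s^a)^2$ lies in $\mathcal J$ and has zero initial form on the second and third branch. So $\cM$ contains $\pi_*(\Sym^2\cE^*(-3T))$. Moreover $\cI^{(1)}$ is generated by the $x_ix_j$, and $\cI^{(2)}$ by $x_1x_2x_3$ and the $x_i^2x_j^2$, with $i\neq j$. Hence, on the first branch, all coefficients of a section of $\cM$ other than that of $W^2$ are divisible by $x_1$.

We say that a global section of $\cM(n')$ \emph{lifts} if it is the initial form of a family $G_s$ of forms of degree $n'$ lying in $\mathcal J$.

\begin{lemma}\label{lem:lift}
If $H^1(\cI^{(e)}(n'))=0$ for $e=1,2,3$, every section of $\cM(n')$ lifts. If $\Gamma$ is smooth and the vanishing holds for $e=1,2$, every section divisible by $W$ lifts.
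\end{lemma}

\begin{proof}
We may work modulo $s^{2a+1}$. By \eqref{eq:JK}, the filtration of $\mathcal K/(s^{2a+1})$ by the order in $s$ has graded pieces $\cI^{(3)}$, $\cI^{(2)}$ and $\cI^{(1)}$. So its twist by $\cO(n')$ has no $H^1$. For the second assertion intersect $\mathcal J$ and $\mathcal K$ with $(s^a)$. The quotient becomes $W\cdot\cE^*$, and the piece $\cI^{(3)}$ disappears.
\end{proof}

\subsection{Independence of conditions}
Setting $W=1$ and restricting to $\Sigma$ gives a map of sheaves $\rho:\cM\to\cO_\Sigma$. It is surjective already on the multiples of $W$, since $1$ and $Y$ generate $\cO_\Sigma$. Let $z\in T$, say on the $x_1$--axis of a fixed chart. Taking the coefficient of $W^2$ gives another surjection $\rho_z:\cM\to\cO_{C,z}/(x_1^{r_z})$.

\begin{lemma}\label{lem:rat}
If $\Gamma$ is smooth and rational, $\rho$ maps $W\cdot H^0(\cE^*(n))$ onto $H^0(\cO_\Sigma)$.
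\end{lemma}

\begin{proof}
The form $Q$ defines an injection $\cE\to\cE^*(n)$ with finite cokernel. Its image is spanned by $\partial_XQ,\partial_YQ,\partial_WQ$. These vanish on $\Sigma$, the last one by Euler's formula. So it suffices to know that $H^1(\cE)=0$. This follows from \eqref{eq:E}, because $N$ is globally generated and $C\cong\PP^1$.
\end{proof}

In positive genus $H^1(\cE)$ is never zero. The next lemma uses the fibres of rank one instead.

\begin{lemma}\label{lem:key}
Let $B$ be the set of pinch points with $r_z=2$, and let $i\geq0$. Suppose that
\begin{equation}\label{eq:B}
\#B\geq(n+i)d+9\tau+2g-1 .
\end{equation}
Then $\rho$ is surjective on $H^0(\cM(n-i))$, and so is $\rho\oplus\rho_z$ for each $z\in T$.
\end{lemma}

\begin{proof}
Regard $Q$ and a local section $\beta$ of $\Sym^2\cE(-n)$ as symmetric $3\times3$ matrices, and define
$$
\kappa:\Sym^2\cE(-n)\longrightarrow\Sym^2\cE^*(n),\qquad\kappa(\beta)=Q\beta Q-\tr(Q\beta)\,Q .
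$$
This map is injective. Indeed $Q$ is generically invertible, so $\kappa(\beta)=0$ gives $Q\beta=\tr(Q\beta)\,\mathrm{Id}$. Taking traces we get $\tr(Q\beta)=0$, hence $\beta=0$.

As a quadratic form, $\kappa(\beta)$ lies in the ideal $(\partial_XQ,\partial_YQ,\partial_WQ)$, so it vanishes on $\Sigma$. At $z\in T$ its coefficient of $W^2$ is divisible by $h_0$, by \eqref{eq:Q}, hence by $x_1^{r_z}$.

At a point of $B$ we have $Q=X^2+tQ_1$, where $Q_1=Y^2+\eta W^2$ and $\eta(t)$ is a unit. There $\Sigma$ is defined by $X=t=Q_1=0$. A direct computation gives
$$
\kappa(\beta)\equiv t\,\big[\,2X(\beta_{12}Y+\eta\beta_{13}W)-(\beta_{22}+\eta\beta_{33})X^2-\beta_{11}Q_1\big]\pmod{t^2}.
$$
So $\kappa(\beta)/t$ is regular and still vanishes on $\Sigma$.

It follows that $\kappa$ embeds the push--forward of
$$
\mathcal G=\Sym^2\cE\otimes\cO_C(-n-i)(B-3T)
$$
in $\cM(n-i)$, with finite cokernel, and that $\rho$ and $\rho_z$ vanish on the image. So it suffices to prove $H^1(\mathcal G)=0$. By \eqref{eq:B} the line bundle $\cO_C(-n-i)(B-3T)$ has degree at least $2g-1$, so it is non--special. By \eqref{eq:E}, the bundle $\Sym^2\cE$ has a filtration with quotients $\Sym^2N$, $N$ and $\cO_C$, which are globally generated. The vanishing follows.
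\end{proof}

\subsection{Nodal deformations}
Note that the next result involves no generality assumption on $S$.

\begin{theorem}\label{thm:def}
For all $d\geq1$ and $j\geq0$ there is an integer $n_0(d,j)$ with the following property. Let $S$ be as in Section \ref{ssec:setup}, let $\delta\geq1$, and assume one of the conditions:
\begin{itemize}
\item[(R)] $\Gamma$ is smooth and rational, and $H^1(\cI_\Gamma(n))=H^1(\cI_\Gamma^2(n))=0$;
\item[(L)] $n\geq n_0(d,j)$ and $\delta\geq k-j$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] every component of $V_{n,\delta}$ whose closure contains $[S]$ is regular;
\item[(ii)] if $S$ has a deformation of finite order with $\delta^+(D)\geq\delta$, then $[S]$ is in the closure of a regular component of $V_{n,\delta}$.
\end{itemize}
\end{theorem}

\begin{proof}
We proceed in three steps.

\begin{claim}\label{cl:1}
Consider a deformation of finite order with $\delta(D)+m/2\geq\delta$, where $m=m(D)$. Then $m\leq n$, and $\rho$ is surjective on the sections of $\cM(n-m)$ that lift. Moreover $\rho$, and $\rho\oplus\rho_z$ for each $z\in T$, are surjective on the sections of $\cM(n)$ that lift.
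\end{claim}

\begin{proof}[Proof of Claim \ref{cl:1}]
In case (R) we have $m=0$ and we use Lemmas \ref{lem:lift} and \ref{lem:rat}.

Consider case (L). A point of $B$ contributes $2=r_z$ to $\delta(D)$. Any other point of $C\setminus T$ contributes at most $\frac34r_z$. A point of $T$ contributes $\frac12(r_z+1)$ to $m/2$. Hence
$$
k-j\leq\delta(D)+\frac m2\leq k-\frac14(k-2\,\#B)+\frac32\tau .
$$
So $k-2\,\#B\leq4j+6\tau$, which gives
$$
\#B\geq\frac k2-2j-3\tau\qquad\text{and}\qquad m\leq4j+9\tau .
$$
The curves $\Gamma$ of degree $d$ form a bounded family. So $g$, $\tau$ and $m$ are bounded in terms of $d$ and $j$, while $k/2$ grows like $\frac32nd$ by \eqref{eq:k}. Therefore, for $n$ large in terms of $d$ and $j$, we have $m\leq n$, and \eqref{eq:B} holds for $i=0$ and $i=m$. By boundedness and Serre vanishing, we may also assume $H^1(\cI^{(e)}(n'))=0$ for $e\leq3$ and $n'\geq n-m$. Now apply Lemmas \ref{lem:lift} and \ref{lem:key}.
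\end{proof}

\begin{claim}\label{cl:2}
Suppose that, in some deformation, $S_s$ has isolated singularities and at least $\delta$ singular points. Then its singular scheme imposes independent conditions on forms of degree $n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:2}]
By Lemma \ref{lem:inf} and Proposition \ref{prop:count}, Claim \ref{cl:1} applies. Choose families $G^i_s$ of forms of degree $n-m$ whose initial forms span $H^0(\cO_\Sigma)$. By Proposition \ref{prop:count}(i) and Nakayama's lemma, the functions $G^i_s/s^{2a}$ span $H^0(\cO_{\Sigma'_s})$. So $\Sigma'_s$ imposes independent conditions in degree $n-m$.

The scheme $\Sigma''_s$ has length at most $m\leq n$, so it imposes independent conditions in degree $n$. Also, some product of $m$ linear forms vanishes on $\Sigma''_s$ and at no point of $\Sigma'_s$. Its multiples of degree $n$ vanish on $\Sigma''_s$ and span $H^0(\cO_{\Sigma'_s})$.
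\end{proof}

Claim \ref{cl:2} proves (i), since imposing independent conditions is an open property.

\begin{claim}\label{cl:3}
Under the hypothesis of (ii), $S$ is a limit of surfaces with isolated singularities and at least $\delta$ nodes.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:3}]
Since $\delta^+(D)\leq\delta(D)+m(D)/2$, Claim \ref{cl:1} applies. Let $\Lambda\subset H^0(\cM(n))$ be the space of sections that lift, and let $G^i_s$ be lifts of a basis. Put
$$
F_{s,u}=F_s+\sum u_iG^i_s,\qquad Q_u=\ini(F_{s,u}).
$$
The family $Q_u$ induces a map from a neighbourhood of $u=0$ to the product of the miniversal deformation spaces of the singularities of $S_\Theta$. Its differential at $0$ is $\rho$, so it is a submersion. By Lemma \ref{lem:ade} there are arbitrarily small $u^0$ such that $\{Q_{u^0}=0,\ W=1\}$ has $\delta(D)$ nodes near $\Sigma$. By openness of versality they impose independent conditions on $\Lambda$.

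Suppose that $r_z\geq2$ for some $z\in T$. Near $z$ we have
$$
Q_u=x_1(q_u+\ell_uW)+f_uW^2,
$$
where $q_u$ is a non--degenerate quadratic form in $X_2,X_3$, and $\ell_u$ is linear in $X_2,X_3$ with $\ell_0=0$. Completing the square turns this into $x_1X_2'X_3'+\varphi_u(x_1)W^2$, with $\varphi_u=f_u+O(|u|^2)$ and $\varphi_0=h_0$. Add the Weierstrass polynomial of $\varphi_u$, which has degree $r_z$, as a further component of the map above. The map is still a submersion, because $\rho\oplus\rho_z$ is surjective. So we may also require $\varphi_{u^0}$ to have a double root at some $x_1\neq0$. This gives one more node, and the conditions remain independent.

In all cases we now have $\delta^+(D)$ nodes. Near each of them, in the rescaled coordinates, $F_{s,u}/s^{2a}$ has a unique critical point, which is non--degenerate. The critical values are holomorphic in $(s,u)$ and vanish at $(0,u^0)$. Their differentials in $u$ are the evaluations of $\Lambda$ at the nodes, so they are independent. By the implicit function theorem, all these critical values vanish along an arc $u(s)$ with $u(0)=u^0$. Thus $F_{s,u(s)}=0$ has at least $\delta$ nodes for small $s\neq0$.

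This surface has isolated singularities. To see it, fix a general plane. It cuts on $S$ a curve whose only singularities are $d$ nodes on $\Gamma$, and $\det Q\neq0$ at these points. If $u^0$ is small, then $\det Q_{u^0}\neq0$ there as well. So the corresponding critical values of $F_{s,u(s)}$ on the plane have order exactly $2a$ in $s$, and the plane section is smooth for small $s\neq0$.

Since $u^0$ and then $s$ can be taken arbitrarily small, the claim follows.
\end{proof}

We can now prove (ii). By Claim \ref{cl:3} there is a new deformation of $S$ in which $S_s$ has isolated singularities and at least $\delta$ nodes. By Claim \ref{cl:2}, the system $|\cO_{\PP^3}(n)|$ induces a versal deformation of all the singularities of $S_s$ simultaneously. Keeping $\delta$ nodes and smoothing the other singular points, we see that $[S_s]$ is in the closure of a regular component of $V_{n,\delta}$. There are finitely many components, so the same holds for $[S]$.
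\end{proof}

\begin{remark}
If $\Gamma$ is smooth, then $m=\tau=0$. The proof shows that the condition $n\geq n_0(d,j)$ can then be replaced by
$$
(n-8)d\geq8g+4j-6\qquad\text{and}\qquad H^1(\cI_\Gamma^e(n))=0\quad\text{for }e=1,2,3 .
$$
\end{remark}

\section{Deformations of surfaces with a double curve}\label{sec:appl}

In this section we return to Problem \ref{prob}. It remains to find out which divisors come from deformations.

\subsection{The case of a rational double curve}
Let $\Gamma$ be smooth. The dual quadratic form $q^{-1}$ has simple poles along $P$. So any $\ell\in H^0(N^*(n))$ and $f\in H^0(\cO_\Gamma(n))$ give a section $f-q^{-1}(\ell)$ of $\cL$. Let $\mathcal D_S\subset|\cL|$ be the set of divisors of the non--zero sections of this type.

\begin{lemma}\label{lem:real}
Let $\Gamma$ be smooth.
\begin{itemize}
\item[(i)] If $H^1(\cI_\Gamma(n))=H^1(\cI_\Gamma^2(n))=0$, every $D\in\mathcal D_S$ is the divisor of a deformation.
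\item[(ii)] If $H^1(N)=0$, then $\mathcal D_S=|\cL|$ and $H^1(N^*(n))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lift $\ell$ to $L\in H^0(\cI_\Gamma(n))$ and $f$ to a form $G$ of degree $n$. Put $F_s=F+2sL+s^2G$. Rescaling the normal coordinates by $s$, we have $F_s/s^2=q+2\ell+f+O(s)$. Hence $v_z(F_s)=s^2(f-q^{-1}(\ell))(z)+O(s^3)$, and we conclude by \eqref{eq:crit}.

(ii) We have an exact sequence
$$
0\longrightarrow N\stackrel{q}{\longrightarrow}N^*(n)\longrightarrow\cO_P\longrightarrow0,
$$
which gives the vanishing. At a pinch point, the last map sends $\ell=\ell_1X+\ell_2Y$ to $\ell_2(0)$, and the polar part of $q^{-1}(\ell)$ is $\ell_2(0)^2/t$. Since $H^1(N)=0$, these polar parts can be prescribed arbitrarily. So, given $\Delta\in H^0(\cL)$, we can choose $\ell$ such that $f=\Delta+q^{-1}(\ell)$ has no poles.
\end{proof}

\begin{theorem}\label{thm:rat}
Let $S$ be any surface of degree $n$ with ordinary singularities along a smooth rational curve $\Gamma$ of degree $d$, with $H^1(\cI_\Gamma^2(n))=0$. Then
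$$
\delta_S=\lfloor k/2\rfloor+\min\{\nu,\lfloor k/2\rfloor\},
$$
where $k=(3n-8)d+4$ and $\nu=(2n-8)d+4$. Every component of a Severi variety whose closure contains $[S]$ is regular.
\end{theorem}

\begin{proof}
We have $H^1(N)=0$. As $N^*=\cI_\Gamma/\cI_\Gamma^2$, Lemma \ref{lem:real}(ii) gives $H^1(\cI_\Gamma(n))=0$. So condition (R) holds, and every effective divisor of degree $k$ comes from a deformation. Choose one with $\lfloor k/2\rfloor$ double points, as many of them as possible in $P$. Then apply Theorem \ref{thm:def} and Corollary \ref{cor:upper}.
\end{proof}

\begin{corollary}\label{cor:line}
Let $S$ be any surface of degree $n\geq3$ with ordinary singularities along a line. Then $\delta_S=3n-4$ if $n$ is even and $\delta_S=3n-5$ if $n$ is odd. In every deformation with $\delta_S$ nodes, the nodes tend in pairs to $\delta_S/2$ distinct pinch points.
\end{corollary}

\begin{proof}
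The first infinitesimal neighbourhood of a line is arithmetically Cohen--Macaulay, so Theorem \ref{thm:rat} applies. Here $k=3n-4$ and $\nu=2n-4\geq\lfloor k/2\rfloor$. The equality $\delta(D)=2\lfloor k/2\rfloor$ forces $D$ to have multiplicity $2$ or $3$ at $\lfloor k/2\rfloor$ pinch points, and no other multiple point. By the proof of Lemma \ref{lem:ade}, each of these points is the limit of at most two nodes.
\end{proof}

Thus the behaviour of the nodes found in \cite[Rem.~5.8]{CG} for one construction is the only possible one.

\subsection{The general surface with an arbitrary double curve}
Consider the irreducible curves in $\PP^3$ of degree $d$ and geometric genus $g$ whose only singularities are $\tau$ triple points, each analytically isomorphic to the three coordinate axes. Let $\cH$ be an irreducible component of the locus of these curves in the Hilbert scheme. Let $\cF\subset|\cO_{\PP^3}(n)|$ be the closure of the set of surfaces singular along some curve of $\cH$. From now on $n$ is large in terms of $d$.

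For $\Gamma$ in $\cH$ we have $\chi(\cO_\Gamma(n))=nd+1-g-2\tau$. The monomial description of $\cI^{(1)}$ and $\cI^{(2)}$ shows that $\cI^{(1)}/\cI^{(2)}$ has colength $9$ in $\pi_*N^*$ at each triple point. So being singular along $\Gamma$ imposes
$$
\chi(\cO_\Gamma(n))+\chi(N^*(n))-9\tau=(3n-4)d-5g-11\tau+5
$$
conditions. By Bertini's theorem, the general surface satisfying them has ordinary singularities along $\Gamma$. Hence $\cF$ is irreducible of codimension
$$
c=(3n-4)d-5g-11\tau+5-\dim\cH .
$$
By \eqref{eq:k}, the number $j=k-(c-1)$ does not depend on $n$.

The Hilbert scheme may be non--reduced along $\cH$, so we do not try to list the discriminants of all deformations. The following dimension argument is enough.

\begin{lemma}\label{lem:psi}
Let $[S]\in\cF$ be general. Let $\Phi_1,\ldots,\Phi_e$ be homogeneous polynomials of positive degree on $H^0(\cL)$, with $e\leq c-1$. Then $S$ has a deformation of finite order whose discriminant is a common zero of the $\Phi_i$. Consequently $j\geq g+2\tau$.
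\end{lemma}

\begin{proof}
Choose normal crossing points $z_1,\ldots,z_M$ such that evaluation at them identifies $H^0(\cL)$ with $\CC^M$. For $F'$ near $F$, let $\Psi(F')\in H^0(\cL)$ be the section with values $v_{z_i}(F')$. The map $\Psi$ is holomorphic and $\Psi(F)=0$. So the equations $\Phi_i\circ\Psi=0$ define a germ at $F$ of codimension at most $c-1$. This germ is not contained in the cone over $\cF$. Hence it contains a deformation $F_s$ with $[S_s]\notin\cF$.

Since $S$ is general, $\Gamma$ is in the closure of no component other than $\cH$. By Lemma \ref{lem:inf}, a deformation of infinite order stays in $\cF$. So our deformation has finite order $b$. By \eqref{eq:crit} we have $\Psi(F_s)=s^b\Delta+O(s^{b+1})$, and homogeneity gives $\Phi_i(\Delta)=0$.

All discriminants are non--zero and lie in $H^0(\Gamma,\cO_\Gamma(n)(P))$, which has dimension $k+1-g-2\tau$. Taking linear $\Phi_i$, we see that this dimension exceeds $c-1$. This is the last assertion.
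\end{proof}

\begin{theorem}\label{thm:main}
Let $\cH$ be as above, let $n$ be sufficiently large in terms of $d$, and let $[S]\in\cF$ be general. Then
$$
\delta_S=c-1=(3n-4)d-5g-11\tau+4-\dim\cH,
$$
unless $g=\tau=0$ and $nd$ is odd, in which case $\delta_S=c-2=(3n-8)d+3$. In both cases $\cF$ is contained in the closure of a regular component of $V_{n,\delta_S}$.
\end{theorem}

\begin{proof}
For large $n$ we have $\nu\geq k/2$. If $g=\tau=0$, then $\dim\cH=4d$ and $c-1=k$, which has the parity of $nd$. The assertion then follows from Theorem \ref{thm:rat}. So assume $g+\tau>0$. By Lemma \ref{lem:psi} we have $j\geq\max\{1,g\}$.

\emph{Upper bound.} Suppose that $[S]\in\overline V$ for a component $V$ of $V_{n,\delta}$ with $\delta\geq c-1=k-j$. By Theorem \ref{thm:def}(i), $V$ is regular, so it has codimension $\delta$. Since $S$ is general, $\cF\subset\overline V$. The inclusion is strict, because the surfaces in $\cF$ have non--isolated singularities. Hence $\delta\leq c-1$.

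\emph{Lower bound.} By Theorem \ref{thm:def}(ii), it suffices to find a deformation with $\delta^+(D)\geq c-1$. Let $B_0$ be a set of $\lfloor(c-1)/2\rfloor$ pinch points. The condition $D\geq2B_0$ is expressed by $2\,\#B_0$ linear equations on $\Delta$, and it implies $\delta(D)\geq2\,\#B_0$. If $c-1$ is even, we conclude by Lemma \ref{lem:psi}.

If $c-1$ is odd, we may impose one more equation. The system $|\cL(-2B_0)|$ has degree $j+1\geq\max\{2,g+1\}$, so it has positive dimension. It contains a non--reduced divisor. This is clear if it has a base point; otherwise a general pencil defines a cover of $\PP^1$ of degree at least $2$, which must ramify. Non--reduced divisors form a hypersurface in the symmetric product of $C$. So those in $|\cL(-2B_0)|$ contain a hypersurface $\Phi=0$ of this projective space.

Extend $\Phi$ to a homogeneous polynomial on $H^0(\cL)$ and add it to the linear equations. Lemma \ref{lem:psi} gives a deformation for which $D-2B_0$ is effective and has a multiple point. Wherever this point lies, we get $\delta^+(D)\geq2\,\#B_0+1=c-1$.
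\end{proof}

\subsection{The case of a not necessarily general surface}

\begin{theorem}\label{thm:every}
Let $\Gamma$ be a smooth irreducible curve which is a smooth point of the Hilbert scheme, and let $n$ be sufficiently large in terms of $d$. Then every surface $S$ of degree $n$ with ordinary singularities along $\Gamma$ has
$$
\delta_S=\max\{\delta(D):D\in\mathcal D_S\},
$$
and $[S]$ is in the closure of a regular component of $V_{n,\delta_S}$. If $H^1(N)=0$, the maximum is taken over the complete linear system $|\cO_\Gamma(n)(P)|$.
\end{theorem}

\begin{proof}
Call the maximum $\delta^*$. Consider a deformation of finite order $2a$. Since the Hilbert scheme is smooth at $\Gamma$, the scheme $Z_a$ extends to a flat family $Z'$ over $\CC[s]/(s^{a+1})$. Locally $Z'$ has ideal $(x',y',s^{a+1})$, with $x'\equiv x$ and $y'\equiv y$ modulo $s^a$. The image of this ideal in $\cE^*$ is a complement to $\cO_CW$, so \eqref{eq:E} splits. Thus $Q=q+2\ell W+fW^2$ with global $\ell$ and $f$, and $\Delta=f-q^{-1}(\ell)$. Hence $D\in\mathcal D_S$, and Proposition \ref{prop:count} gives $\delta_S\leq\delta^*$.

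Let $\cH$ be the component containing $\Gamma$. As $[S]\in\cF$, Theorem \ref{thm:main} gives $\delta^*\geq\delta_S\geq c-2=k-j-1$. So condition (L) holds for $\delta^*$, with $j+1$ in place of $j$. By Lemma \ref{lem:real}(i) and Theorem \ref{thm:def}(ii), $[S]$ is in the closure of a regular component of $V_{n,\delta^*}$. The last assertion is Lemma \ref{lem:real}(ii).
\end{proof}

We end with two remarks.

\begin{remark}
Let $\Gamma$ be a smooth elliptic curve and let $n$ be large. Then $H^1(N)=0$ and $c=k=(3n-8)d$. By Theorems \ref{thm:main} and \ref{thm:every}, we have $\delta_S=k$ if $k$ is even and some sum $B$ of $k/2$ distinct pinch points satisfies $2B\in|\cL|$. Otherwise $\delta_S=k-1$.
\end{remark}

\begin{remark}\label{rem:ci}
The bound on $n$ cannot be dropped from Theorem \ref{thm:main}. Let $\Gamma=\{U_1=U_2=0\}$ be a general complete intersection of type $(d_1,d_2)$, and take $n=2(d_1+d_2)$. Then $\nu=nd$ and $k=2nd$. The general surface $S$ singular along $\Gamma$ has equation
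$$
F=G_{11}U_2^2-2G_{12}U_1U_2+G_{22}U_1^2,\qquad\deg G_{il}=d_i+d_l .
$$
Put $F_s=F-s\det(G_{il})$. Then $-sF_s=\det(sG_{il}-U_iU_l)$. This is the classical surface defined by the determinant of a general symmetric $2\times2$ matrix. Its singularities are nodes at the $4d_1d_2(d_1+d_2)=k$ common zeros of the three entries.

So $\delta_S=k$, and Corollary \ref{cor:upper} is sharp for curves of arbitrarily large genus. On the other hand, the formula of Theorem \ref{thm:main} would give $k-j\leq k-g$, so it fails in this degree as soon as $g>0$. We do not know the least $n$ from which it holds.
\end{remark}

\end{document}
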